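# Label-Optimal Active Learning of Sparse Halfspaces in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider active learning of an $s$-sparse homogeneous halfspace in $\mathbb R^d$ to accuracy $\epsilon$, with log-concave covariates and labels flipped with probability at most $\eta<1/2$. The label bounds of known efficient learners multiply powers of $\log d$ and $\log(1/\epsilon)$, whereas the lower bounds add these logarithms. We close this gap. We first treat a stochastic root-finding problem with a sparse root, and give a procedure that pays for locating the support once instead of once per scale. We then use it in a three-stage learner that runs in polynomial time, succeeds with probability $1-\delta$, and requests
$$O\left(\frac{s\log(ed/s)+s\log(1/\epsilon)+\log(1/\delta)}{(1-2\eta)^2}\right)$$
labels. This is optimal up to a constant factor, unless $\eta$ is near zero and $\delta$ is exponentially small. The same bound, with $\eta=0$, holds under adversarial label noise of order $\epsilon$. The result also improves the known bounds in the dense case $s=d$.

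## 1. Introduction

In many classification tasks, unlabeled examples are plentiful and labels are expensive. An active learner chooses which examples to have labeled, and can thereby need exponentially fewer labels than a passive one. Whether the smallest possible number of labels can be reached by a computationally efficient method is a long-standing question [18]. Halfspaces are its main test case [3, 4, 5, 11]. We first fix the setting and then review the closest results.

Let $(X,Y)\in\mathbb R^d\times\{-1,1\}$, and let $f_w(x)=\operatorname{sgn}\langle w,x\rangle$. The target is $f_{w^*}$ for an unknown unit vector $w^*$ with at most $s$ nonzero entries. The learner draws independent copies of $X$ and may request the label of any of them. With probability at least $1-\delta$, it must return a classifier $\hat f$ with
$$\mathbb P\big(\hat f(X)\ne f_{w^*}(X)\big)\le\epsilon. \tag{1}$$
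This also bounds the excess classification error by $\epsilon$. Under *Massart noise*, $\mathbb P(Y\neq f_{w^*}(X)\mid X)\le\eta<1/2$, and we write $\beta=1-2\eta$. Under *adversarial noise*, only the overall probability $\mathbb P(Y\ne f_{w^*}(X))$ is bounded. The standard assumption on $X$ is that it is isotropic and log-concave.

In the dense case $s=d$, Yan and Zhang [25] prove a lower bound of order $\beta^{-2}\{d\log(1/\epsilon)+\eta\log(1/\delta)\}$. For covariates uniform on the sphere, their efficient learner exceeds $\beta^{-2}d\log(1/\epsilon)$ by a factor $\log(d/\beta^2)+\log(1/\delta)+\log\log(1/\epsilon)$. Zhang and Li [28] obtain $\beta^{-2}d$ times a polylogarithmic factor for a class that contains the isotropic log-concave laws.

In the sparse case, $\Omega(s\log(d/s)+s\log(1/\epsilon))$ labels are needed even without noise [22]. As explained in [26], this additive form has been approached in two ways. One is a computationally inefficient method for noiseless labels [10]. The other lets the learner synthesize its own examples [8, 14]. For efficient learners that must use the examples they draw, the known bounds are as follows, with the dependence on $\delta$ omitted.

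| Work | Noise | Labels |
|---|---|---|
| Awasthi et al. [2] | Massart, fixed $\eta$ | $\operatorname{poly}(s,\log d,1/\epsilon)$ |
| Zhang [26] | small $\eta$, or adversarial | $s\log^3(d/\epsilon)\log(1/\epsilon)$ |
| Zhang, Shen and Awasthi [29] | Massart | $\tilde O(\beta^{-4}s\operatorname{polylog}(d,1/\epsilon))$ |
| Zhang and Li [28] | Massart | $\tilde O(\beta^{-2}s\operatorname{polylog}(d,1/\epsilon))$ |
| Shen [21] | adversarial | $\tilde O(s\operatorname{polylog}(d,1/\epsilon))$ |
| This paper | Massart, or adversarial ($\beta=1$) | $\beta^{-2}\{s\log(ed/s)+s\log(1/\epsilon)\}$ |

For noisy labels, even the inefficient method of [27] gives the product $\beta^{-2}s\log d\log(1/\epsilon)$; see [26]. The product arises because the error is reduced in about $\log(1/\epsilon)$ phases, each of which solves a sparse problem from the beginning.

Our starting point is an observation of Liu and Song [16] about sequential sparse regression. They show that the Lasso, although minimax at every fixed time, has cumulative error of order $s\log d\log T$, while a thresholded estimator attains $s(\log d+\log T)$. The reason is that all times share one parameter vector. A coefficient is costly only while it lies below the current threshold, so it is charged for $\log d$ once. We carry this idea from times to scales of accuracy. To separate it from the geometry of halfspaces, we begin with a root-finding problem.

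### 1.1 Sparse Stochastic Root Finding

An unknown $s$-sparse vector $u^*$ is to be located. A query at $w$ returns a random vector whose mean has a component of size at least $\mu$ along $w-u^*$. Sparse stochastic approximation is usually organized in stages that restart from the previous estimate [1, 15], with a budget of order at least $s\log(d/s)$ for each stage.

There is an obstacle here that does not occur in [16]. In regression the observations arrive regardless of what the estimator does. Here the algorithm must decide how many queries to spend at each scale. The right allocation depends on the unknown magnitudes of the entries of $u^*$, and we know of no cheap test that a scale is finished.

**Our contributions.** First, we give a procedure that follows all allocations at once, using a single stream of queries. Each allocation keeps exponential weights on a grid of sparse vectors, and these weights are inherited from scale to scale. Second, we show in Theorem 2 that it reaches accuracy $r$ with $O(\mu^{-2}\{s\log(ed/s)+s\log(2/r)+\log(2/\delta)\})$ queries. Third, we show that it runs in polynomial time, although the grid is exponentially large.

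### 1.2 Active Learning of Sparse Halfspaces

An example drawn from a thin band around the current boundary gives such a root-finding query. This device, and the use of regret inequalities to control the angle to $w^*$, come from [28, 29]. A band cannot distinguish $w^*$ from $-w^*$, however. The initialization in [29] costs $\beta^{-4}$, and the one in [28] loses logarithmic factors.

**Our contributions.** First, we give a three-stage learner that finds the line through $w^*$ roughly, orients it, and then applies Theorem 2. Its label bound is stated in Theorem 4, and it needs only a bounded condition number in place of isotropy. Second, Theorem 5 gives a lower bound for every admissible covariate law, by the packing and testing arguments used in [22, 25]. Together they determine the minimax label complexity in Corollary 6. Finally, Theorem 7 shows that each single scale costs $\beta^{-2}s\log(ed/s)$ labels in the worst case, so no improved analysis of a restarting learner could give our bound.

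### 1.3 Paper Organization and Notations

Section 2 treats root finding. Section 3 presents the learner, its optimality and the suboptimality of restarting, and proves the upper bound. Section 4 concludes. The remaining proofs are in the Appendix.

**Notations.** We write $\|\cdot\|$ for the Euclidean norm, $B(c,R)$ for a closed ball, and $\Pi_{\mathcal C}$ for the projection onto a closed convex set $\mathcal C$. The angle between $w$ and $w'$ is $\theta(w,w')$. Logarithms are natural. The map $H_s$ keeps the $s$ entries of largest magnitude and sets the others to zero. It returns a nearest $s$-sparse vector, so
$$\|H_s(w)-u\|\le2\|w-u\|\quad\text{for every $s$-sparse }u. \tag{2}$$

Given points $x_1,\dots,x_n$ in a pseudometric space, $\operatorname{Maj}_r(x_1,\dots,x_n)$ is the first $x_i$ that has more than $n/2$ of the points within distance $2r$, or $x_1$ if there is none (cf. [19]). If more than $n/2$ of the points are within $r$ of some $x^*$, then $\operatorname{Maj}_r$ is within $3r$ of $x^*$. Indeed, any of those points qualifies, and two majorities intersect.

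Running times count real arithmetic operations, including exponentials and square roots.

## 2. Sparse Stochastic Root Finding

In round $t$, the algorithm chooses $w_t\in\mathbb R^d$ from the past $\mathcal F_{t-1}$ and receives $g_t\in\mathbb R^d$. Write $\mathbb E_t$ for expectation given $\mathcal F_{t-1}$, and put $\bar g_t=\mathbb E_tg_t$.

**Assumption 1.** Let $\mu\in(0,1]$ and $\zeta>0$. There is an $s$-sparse $u^*$ with $\|u^*\|\le2$ such that, in every round,

(a) $\mathbb E_t\exp|\langle g_t,v\rangle|\le2$ for all $\|v\|\le1$;

(b) $\langle\bar g_t,w_t-u^*\rangle\ge\mu(\|w_t-u^*\|-\zeta)$.

Part (a) is a sub-exponential tail condition. Part (b) is a sharpness condition with tolerance $\zeta$. The vector $\bar g_t$ need not be a gradient, and it may depend on the past.

### 2.1 Scales and Sparse Grids

At accuracy $R$, the entries of $u^*$ that are much smaller than $R/\sqrt s$ can be ignored, and entries already located need not be found again. This suggests that each entry should require a search at one scale only, in analogy with [16, Lemma 2]. We make this rigorous with one potential function, the total weight on the grid
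$$\mathcal G_h=\{u\in h\mathbb Z^d:\ u\text{ is $s$-sparse}\}.$$
The weights are never reset, so the logarithm of the size of the grid is charged once.

**Lemma 1.** *Let $h>0$ and $R\ge h\sqrt s$.*

*(i) We have $\log|\mathcal G_h\cap B(0,R)|\le s\log(ed/s)+s\log(8R/(h\sqrt s))$.*

*(ii) For every $s$-sparse $u^*$, there is a random $U\in\mathcal G_h$ with $\mathbb EU=u^*$ and $\|U-u^*\|\le h\sqrt s$ always.*

*(iii) Let $c\in\mathcal G_h$ and $W(u)=\exp(\alpha+\langle p,u\rangle-q\|u\|^2)$. The sums of $W(u)$ and of $uW(u)$ over $\mathcal G_h\cap B(c,R)$ can be computed exactly in $O(ds^2(R/h)^4)$ operations.*

*Proof.* See Appendix A. ∎

### 2.2 A Branching Procedure

Given $r\in(0,1]$ and $\delta\in(0,1)$, set
$$\zeta=10^{-5}r,\qquad h=\zeta/\sqrt s,\qquad L=\lceil\log_2(8/r)\rceil,\qquad M=3L,$$
$$K=s\log\frac{ed}{s}+s\log\frac{64}{\zeta}+M+1+2\log\frac2\delta,\qquad \ell=\left\lceil\frac{2\cdot10^5K}{\mu^2M}\right\rceil,\qquad T=M\ell.$$
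The $T$ rounds are divided into $M$ blocks of length $\ell$.

The procedure maintains a list of *nodes*. A node $v$ has a level $k_v\in\{0,\dots,L\}$, a radius $R_v=8\cdot2^{-k_v}$, a center $c_v\in\mathcal G_h$, and a ball $B_v=B(c_v,R_v)$. It also has a positive weight function $W_v$ on $\mathcal G_h\cap B_v$. Define
$$Z_v=\sum_uW_v(u),\qquad Z=\sum_vZ_v,\qquad m_v=\frac1{Z_v}\sum_uuW_v(u),\qquad D_v(w)=\sqrt{\|w-m_v\|^2+4R_v^2}.$$

**Definition 1 (Branching search).** Start with one node, of level $0$, center $0$ and weights equal to $1$. Perform steps 1 and 2 in every round, and step 3 after every block except the last.

1. *Query.* Find a point $w_t$ such that
$$\left\|\sum_v\frac{Z_v}{Z}\,\frac{w_t-m_v}{D_v(w_t)}\right\|\le\frac1T. \tag{3}$$
Query it and receive $g_t$.

2. *Update.* For each node $v$, let $\lambda_{v,t}=\mu/(10D_v(w_t))$, and multiply $W_v(u)$ by
$$\exp\big(\lambda_{v,t}\langle g_t,w_t-u\rangle-2\lambda_{v,t}^2\|w_t-u\|^2\big).$$

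3. *Branch.* For each node $v$, let $\bar w_v$ be the average of $\Pi_{B_v}(w_t)$ over the block. Let $c'_v$ be $H_s(\bar w_v)$ with its entries rounded to the nearest multiples of $h$. Replace $v$ by the following nodes.
   - A *staying child* has the same level and center as $v$, and weights $W_v/2$.
   - A *refining child* has level $k_v+1$, center $c'_v$, and weights $W_v/2$ restricted to $B(c_v',R_v/2)$. It is created only if $k_v<L$ and $\|c'_v-c_v\|\le R_v/2$.

Return $\hat u=\operatorname{Maj}_r(w_1,\dots,w_T)$.

Several ingredients are borrowed. Querying at a weighted median is the principle of noisy bisection [7, 12, 20]. The linear-minus-quadratic exponent, and the weighting of experts by their step sizes, follow MetaGrad [24]. Exponential weights over sparse vectors are known to give additive logarithms in online regression [13]. What we add is the tree of nested balls with inherited weights. It gives each scale its proper step size, and it keeps all sums computable.

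### 2.3 Query Complexity of the Branching Procedure

**Theorem 2.** *Suppose that Assumption 1 holds with $\zeta=10^{-5}r$. Then the branching search satisfies $\|\hat u-u^*\|\le3r$ with probability at least $1-\delta$. For an absolute constant $C$, it makes*
$$T\le\frac{C}{\mu^2}\left(s\log\frac{ed}s+s\log\frac2r+\log\frac2\delta\right)$$
*queries and uses $d\cdot\operatorname{poly}(s,1/r,T)$ operations.*

*Proof.* See Appendix B. ∎

The argument has two parts. Condition (3) prevents the total weight $Z$ from growing appreciably in expectation. On the other hand, consider a node whose ball contains $u^*$. In each block, either the queries are on average close to $u^*$ relative to the radius, or the logarithm of the weight near $u^*$ increases by order $\mu^2\ell$. In the first case the refining child is valid, and this happens at most $L$ times. The second case can occur only $O(K/(\mu^2\ell))$ times *over all levels together*. The algorithm never has to know which case has occurred.

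## 3. Active Learning of Sparse Halfspaces

Throughout this section, $d\ge2$.

**Assumption 2 (Covariates).** There is $A\ge1$ such that, for every orthonormal pair $a,a'$, the vector $(\langle a,X\rangle,\langle a',X\rangle)$ has a density $p$ with
$$A^{-1}\mathbf 1\{\|z\|\le1/A\}\le p(z)\le Ae^{-\|z\|/A}.$$

This holds with an absolute constant $A$ for every isotropic log-concave law. It also holds for centered log-concave laws whose covariance eigenvalues are bounded above and below (Appendix E). The extension matters because whitening does not preserve sparsity.

**Assumption 3 (Labels).** Let $\beta\in(0,1]$ and $\nu\ge0$. There is an $s$-sparse unit vector $w^*$ such that $\psi(x)=f_{w^*}(x)\,\mathbb E[Y\mid X=x]$ satisfies $\mathbb E(\beta-\psi(X))_+\le\nu$.

Massart noise is the case $\beta=1-2\eta$, $\nu=0$. Adversarial noise of rate $\nu/2$ is the case $\beta=1$.

For a unit vector $a$ and a width $b>0$, let $\mathbb P_a$ and $\mathbb E_a$ refer to the law of $(X,Y)$ given $|\langle a,X\rangle|\le b$. A draw from $\mathbb P_a$ is obtained by rejection sampling and costs one label. Put
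$$c_0=\frac1{16A^3},\qquad C_0=2A\log_2(8A^4).$$

**Lemma 3.** *Suppose that Assumption 2 holds and $b\le1/(2A)$. Let $a$ be a unit vector.*

*(i) For nonzero $w,w'$, we have $A^{-3}\theta(w,w')\le\mathbb P(f_w(X)\ne f_{w'}(X))\le2A^3\theta(w,w')$.*

*(ii) We have $\mathbb P(|\langle a,X\rangle|\le b)\ge2b/A^2$, and $\mathbb E_a\exp(|\langle v,X\rangle|/C_0)\le2$ for all $\|v\|\le1$.*

*(iii) If Assumption 3 holds with $\nu\le\beta^2b/(1024A^{14})$, then*
$$\mathbb E_a[Y\langle w^*,X\rangle]\ge c_0\beta\sin\theta(a,w^*)-2b.$$

*Proof.* See Appendix C. ∎

### 3.1 A Three-Stage Learner

The inputs are $s,\beta,A,\epsilon$ and $\delta$. Set
$$r=\frac{\epsilon}{20A^3},\qquad b=10^{-6}c_0\beta r,\qquad\mu=\frac{c_0\beta}{8C_0},$$
$$K_0=s\log\frac{16ed}{s}+\log\frac8\delta,\qquad n=\left\lceil\Big(\frac{600C_0}{c_0\beta}\Big)^2K_0\right\rceil,\qquad\kappa=\sqrt{K_0/n}.$$
The first two stages use one subroutine with two different projections.

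**Definition 2 (Probe).** Let $P\neq0$ be an orthogonal projection matrix. Start with weights $W\equiv1$ on $\mathcal G_{1/\sqrt s}\cap B(0,2)$. For $t=1,\dots,n$, do the following.

1. Compute the weighted mean $m_t$ and set $a_t=Pm_t/\|Pm_t\|$. If $Pm_t=0$, let $a_t$ be any unit vector in the range of $P$.
2. Draw $(X_t,Y_t)$ from $\mathbb P_{a_t}$.
3. Multiply $W(u)$ by $\exp\big(\kappa Y_t\langle Pu,X_t\rangle/(2C_0)\big)$.

**Definition 3 (The learner).**

*Stage 1 (Line).* Run the probe with $P=I$. Let $a=\operatorname{Maj}_{1/20}(a_1,\dots,a_n)$, in the pseudometric $\sin\theta(a,a')=\|aa^\top-a'a'^\top\|_{\mathrm{op}}$ on unit vectors.

*Stage 2 (Orientation).* Run a new probe with $P=I-aa^\top$. Let $a_0=a$ if $\sum_tY_t\langle a,X_t\rangle>0$, and $a_0=-a$ otherwise.

*Stage 3 (Refinement).* Let $\mathcal C=\{u:\langle u,a_0\rangle=1,\ \|u-a_0\|\le1\}$. Run the branching search with parameters $s,\mu,r,\delta/2$, and answer a query $w$ as follows. Put $w'=\Pi_{\mathcal C}(w)$ and $\xi=(w-w')/\|w-w'\|$, with $\xi=0$ if $w=w'$. Draw $(X,Y)$ from $\mathbb P_{w'/\|w'\|}$ and return
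$$g=\tfrac14\big(2\xi-YX/C_0\big). \tag{4}$$

The output is $\hat w=H_s(\hat u)$.

Stage 2 is needed because, when $\beta$ is small, a direction at a small constant angle from $w^*$ can be negatively correlated with the labels. The probe chooses its bands so that the part of $w^*$ orthogonal to $a$ contributes little to $\sum_tY_t\langle w^*,X_t\rangle$, in the manner of Blackwell approachability [6]. The remaining part then reveals the sign. The term $2\xi$ in (4) is a distance penalty of the kind used in [9] to remove constraints.

### 3.2 Minimax Optimality of the Learner

Write
$$\Lambda=s\log\frac{ed}{s}+s\log\frac1\epsilon+\log\frac1\delta.$$

**Theorem 4.** *There is a constant $C$, depending only on $A$, with the following property. Let $1\le s\le d$ and $\epsilon,\delta\in(0,1/2]$. Suppose that Assumptions 2 and 3 hold with $\nu\le\beta^3\epsilon/C$. Then the learner requests at most $C\Lambda/\beta^2$ labels and returns an $s$-sparse $\hat w$ such that $f_{\hat w}$ satisfies (1) with probability at least $1-\delta$.*

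*In expectation, it draws at most $C\Lambda/(\beta^3\epsilon)$ unlabeled examples and uses $d\cdot\operatorname{poly}(s,1/\epsilon,1/\beta,\log(d/\delta))$ operations.*

*Proof.* See Subsection 3.4. ∎

For $s=d$, the bound is $O(\beta^{-2}\{d\log(1/\epsilon)+\log(1/\delta)\})$, without the extra logarithms of [25, 28]. For $\beta=1$, Theorem 4 gives $O(\Lambda)$ labels under adversarial noise of rate $\epsilon/(2C)$.

**Remark 1.** The improvement concerns labels. The polynomial in our running time has a high degree, and the constants are large. The distribution class in [28] is somewhat wider than Assumption 2. We do not treat the corruption of covariates considered in [22].

The lower bound applies to randomized learners with unlimited computation. They may know the law of $X$, query arbitrary points, and output arbitrary classifiers.

**Theorem 5.** *Fix any law satisfying Assumption 2. Let $2\le s\le d$, $\epsilon\le(3A^3)^{-2}$ and $\delta\le1/16$. Suppose that each requested label is flipped independently with probability $\eta\in[0,1/2)$. If a learner uses at most $n$ labels and achieves (1) with probability $1-\delta$ for every $s$-sparse unit $w^*$, then*
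$$n\ge\frac{1}{432\,\beta^2}\left(s\log\frac{ed}s+s\log\frac1\epsilon+\eta\log\frac1\delta\right).$$

*Proof.* See Appendix D. ∎

**Corollary 6.** *Under the conditions of Theorem 5, let $n^*$ be the smallest label budget with which some learner achieves (1) with probability $1-\delta$, for all $s$-sparse targets and all Massart noise of level $\eta$. If $\eta\ge1/4$ or $\delta\ge(\epsilon s/(ed))^s$, then*
$$\frac1{1728}\le\frac{n^*}{\Lambda/(1-2\eta)^2}\le C,$$
*where $C$ depends only on $A$. The upper bound is attained in polynomial time.*

*Proof.* In either case, the bracket in Theorem 5 is at least $\Lambda/4$. Combine this with Theorem 4. ∎

### 3.3 Suboptimality of Restarting

The analyses in [21, 26, 29] give each phase a fixed budget. They show that the phase reduces the error from *every* sufficiently close sparse starting point. A guarantee of this form is expensive at every scale.

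**Theorem 7.** *Let $2\le s\le d$ and $\rho\in(0,1]$, and let the labels be as in Theorem 5. Consider a procedure that, for every $s$-sparse unit $w^*$ within $\rho$ of the first basis vector $e_1$, returns a point within $\rho/10$ of $w^*$ with probability at least $3/4$. Its label budget is at least $s\log(ed/s)/(144\beta^2)$.*

*Proof.* See Appendix D. ∎

A chain of such procedures that reaches accuracy $\epsilon$ therefore uses $\Omega(\beta^{-2}s\log(ed/s)\log(1/\epsilon))$ labels. By Theorem 4, the worst cases of the different scales cannot all occur for one target. This is the analogue, for scales, of the suboptimality of the Lasso in [16].

### 3.4 Proof of Theorem 4

Choose $C$ so large that the condition on $\nu$ in Lemma 3(iii) holds. The first two stages rest on one inequality.

**Lemma 8.** *For any fixed $P$, with probability at least $1-\delta/4$, the probe satisfies*
$$\frac1n\sum_{t=1}^nY_t\langle(I-P)w^*,X_t\rangle\ \ge\ c_0\beta\left(\frac1n\sum_{t=1}^n\sin\theta(a_t,w^*)-\frac1{50}\right). \tag{5}$$

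The proof is in Appendix C. We apply the lemma to Stage 1, and then to Stage 2 conditionally on Stage 1. Both instances of (5) hold with probability at least $1-\delta/2$, and we work on this event.

**Stage 1.** For $P=I$, the left side of (5) is zero. So the average of $\sin\theta(a_t,w^*)$ is at most $1/50$, and at most $2n/5$ of these values exceed $1/20$. The property of $\operatorname{Maj}$ gives $\sin\theta(a,w^*)\le3/20$.

**Stage 2.** Now every $a_t$ is orthogonal to $a$. Hence $|\langle a_t,w^*\rangle|\le3/20$ and $\sin\theta(a_t,w^*)\ge0.98$, so the right side of (5) is positive. The left side equals $\langle a,w^*\rangle\cdot n^{-1}\sum_tY_t\langle a,X_t\rangle$. Thus $\langle a_0,w^*\rangle>0$, and in fact $\langle a_0,w^*\rangle\ge0.98$.

**Stage 3.** Put $u^*=w^*/\langle a_0,w^*\rangle$. It is $s$-sparse, and $1\le\|u^*\|\le1.03$. It lies in $\mathcal C$, because $\|u^*-a_0\|=\tan\theta(a_0,w^*)<1$. We verify Assumption 1 for the answers (4).

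For $\|v\|\le1$, Lemma 3(ii) and Jensen's inequality give $\mathbb E\exp|\langle g,v\rangle|\le e^{1/2}2^{1/4}\le2$. This is part (a).

For part (b), let $\Delta=u^*-w'$, which is orthogonal to $a_0$. We have $\|w'\|^2=1+\|w'-a_0\|^2\le2$ and $|\langle\Delta,w'\rangle|\le\|\Delta\|\,\|w'-a_0\|$. The squared distance from $u^*$ to the line through $w'$ is therefore
$$\|u^*\|^2\sin^2\theta(w',w^*)=\|\Delta\|^2-\frac{\langle\Delta,w'\rangle^2}{\|w'\|^2}\ge\frac{\|\Delta\|^2}{\|w'\|^2}\ge\frac{\|\Delta\|^2}{2}.$$

Let $G=-\mathbb E_{w'/\|w'\|}[YX]/C_0$. Lemma 3(ii) implies $\|G\|\le1$. On the band, $|\langle w',X\rangle|\le\sqrt2\,b$, so Lemma 3(iii) gives
$$C_0\langle G,w'-u^*\rangle\ge\|u^*\|\big(c_0\beta\sin\theta(w',w^*)-2b\big)-\sqrt2\,b\ge\tfrac12c_0\beta\|w'-u^*\|-4b.$$

Since $u^*\in\mathcal C$, the projection satisfies $\langle\xi,w'-u^*\rangle\ge0$. Also $\langle G+2\xi,w-w'\rangle\ge\|w-w'\|$. Adding the three inequalities, with $\bar g=(G+2\xi)/4$, we get
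$$\langle\bar g,w-u^*\rangle\ge\mu\|w'-u^*\|+\tfrac14\|w-w'\|-\frac b{C_0}\ge\mu\big(\|w-u^*\|-8\cdot10^{-6}r\big).$$
This is part (b) with $\zeta=10^{-5}r$.

By Theorem 2 and (2), with conditional probability at least $1-\delta/2$ we have $\|\hat w-u^*\|\le6r$. Since $6r<1\le\|u^*\|$, the angle $\theta(\hat w,w^*)$ is acute and its sine is at most $6r$. It is therefore at most $10r$. Lemma 3(i) bounds the disagreement probability by $20A^3r=\epsilon$.

**Resources.** The number of labels is always $2n+T\le C\Lambda/\beta^2$. By Lemma 3(ii), each label takes at most $A^2/(2b)$ unlabeled draws in expectation. Lemma 1(iii) computes the means in the probes, and Theorem 2 bounds the work in Stage 3. ∎

## 4. Conclusion

We have shown that sparse halfspaces can be actively learned in polynomial time with the minimax number of labels, under log-concave covariates and Massart noise of any level below $1/2$. The saving comes from the fact that all scales share one target, so that its support has to be found only once.

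Three questions remain. The first is whether a learner as simple as stochastic mirror descent attains the same bound. The second is adaptation to unknown $s$ and $\eta$. The third is the exact dependence on $\delta$ when $\eta$ is near zero and $\delta<(\epsilon s/(ed))^s$, where our bounds do not match.

## Appendix A. Sparse Grids and Exponential Moments

*Proof of Lemma 1.* (i) There are at most $(ed/s)^s$ index sets of size $s$. Fix one, and rescale by $1/h$. The unit cubes centered at the grid points have disjoint interiors and lie in a ball of radius $R/h+\sqrt s/2\le3R/(2h)$ in $\mathbb R^s$. The unit ball of $\mathbb R^s$ has volume at most $(2\pi e/s)^{s/2}$, and $\frac32\sqrt{2\pi e}\le8$.

(ii) Round each nonzero entry of $u^*$ at random to one of the two adjacent multiples of $h$, preserving its mean.

(iii) This is a knapsack recursion. Let $J=\lfloor(R/h)^2\rfloor$. For each coordinate $j$, form the polynomial
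$$F_j(x,y)=\sum_{i\in\mathbb Z:\ i^2\le J}\exp\big(p_j(c_j+hi)-q(c_j+hi)^2\big)\,x^{\mathbf 1\{c_j+hi\ne0\}}\,y^{i^2}.$$
Then $e^{-\alpha}\sum_uW(u)$ is the sum of those coefficients of $\prod_jF_j$ that have degree at most $s$ in $x$ and at most $J$ in $y$. To obtain $e^{-\alpha}\sum_uu_jW(u)$, insert the factor $c_j+hi$ in $F_j$. Using prefix and suffix products, all these sums take $O(d)$ multiplications of truncated polynomials. Each multiplication costs $O(s^2J^2)$. ∎

**Lemma 9.** *Suppose that $g_1,g_2,\dots$ satisfy Assumption 1(a). Then $\|\bar g_t\|\le1$. For every $\mathcal F_{t-1}$-measurable $z$ with $\|z\|\le1/2$,*
$$\mathbb E_te^{\langle g_t,z\rangle}\le1+\langle\bar g_t,z\rangle+\|z\|^2,\qquad\mathbb E_te^{\langle g_t,z\rangle-2\|z\|^2}\le1+\langle\bar g_t,z\rangle. \tag{6}$$
*If $z_1,\dots,z_T$ are predictable with $\|z_t\|\le1/2$, then with probability at least $1-\delta'$,*
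$$\sum_t\langle g_t,z_t\rangle\ge\sum_t\langle\bar g_t,z_t\rangle-\sum_t\|z_t\|^2-\log(1/\delta'). \tag{7}$$

*Proof.* For a unit vector $v$, we have $\sum_{k\ge1}\mathbb E_t|\langle g_t,v\rangle|^k/k!\le1$. This gives $\|\bar g_t\|\le1$, and expanding the exponential gives the first inequality in (6). Since $1+\langle\bar g_t,z\rangle\ge1/2$, the right side of that inequality is at most $(1+\langle\bar g_t,z\rangle)e^{2\|z\|^2}$. This gives the second.

The first inequality, applied to $-z_t$, shows that $\exp\sum_{i\le t}\big(\langle\bar g_i-g_i,z_i\rangle-\|z_i\|^2\big)$ is a supermartingale. Markov's inequality gives (7). ∎

## Appendix B. Proof of Theorem 2

The bound on $T$ follows from the choice of parameters. Note that $r/2<R_v\le8$ for every node, and that $R_v\le r$ at level $L$. Since $m_v\in B_v$, for every $w\in\mathbb R^d$ and $u\in B_v$,
$$\|w-u\|\le\sqrt2\,D_v(w),\qquad2R_v\le D_v(w)\le\|w-u\|+4R_v. \tag{8}$$
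In particular, $\lambda_{v,t}\|w_t-u\|\le\sqrt2\,\mu/10\le1/2$.

**Step 1: implementation.** The ball of a child is contained in the ball of its parent. Hence each $W_v$ has the form in Lemma 1(iii) on all of $\mathcal G_h\cap B_v$. This set contains $c_v$, so $Z_v>0$. There are at most $2^M\le(16/r)^3$ nodes, and $R_v/h\le8\cdot10^5\sqrt s/r$.

The vector in (3) is the gradient of $\Psi(w)=\sum_v(Z_v/Z)D_v(w)$. This function is nonnegative, and its gradient is $(1/r)$-Lipschitz. Also $\Psi(0)\le18$, because every $m_v$ lies in $B(0,8)$. A gradient step of size $r$ decreases $\Psi$ by at least $r\|\nabla\Psi\|^2/2$. So gradient descent from $0$ finds a point satisfying (3) within $36T^2/r$ steps. The running time follows.

**Step 2: an upper bound on the total weight.** Let $Z^+$ be the total weight after the update in round $t$. By the second inequality in (6), and then by (3),
$$\mathbb E_tZ^+\le\sum_v\sum_uW_v(u)\big(1+\lambda_{v,t}\langle\bar g_t,w_t-u\rangle\big)=Z\Big(1+\frac\mu{10}\langle\bar g_t,\nabla\Psi(w_t)\rangle\Big)\le Z\Big(1+\frac1T\Big).$$
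Branching does not increase the total weight. So the final total weight $Z_{\rm end}$ has expectation at most $e\,|\mathcal G_h\cap B(0,8)|$. By Lemma 1(i) and Markov's inequality, with probability at least $1-\delta/2$,
$$\log Z_{\rm end}\le s\log(ed/s)+s\log(64/\zeta)+1+\log(2/\delta). \tag{9}$$

**Step 3: a reference path.** For the analysis only, we select one node in each block, starting from the initial node. Let $R_t$ and $\lambda_t$ be the radius and step size of the selected node in round $t$. Put
$$\rho_t=\|w_t-u^*\|,\qquad\phi_t=\min\{\rho_t/R_t,1\}.$$
Call a block *calm* if the average of $\phi_t$ over it is at most $1/64$. After a calm block at a level below $L$, select the refining child. After any other block, select the staying child. The selection depends only on earlier blocks, so $\lambda_t$ is predictable.

We claim that the selected child always exists, and that every selected node $v$ satisfies
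$$\|c_v-u^*\|\le R_v/4. \tag{10}$$
This holds initially, and it passes to a staying child. Suppose it holds for $v$ during a calm block. Since $u^*\in B_v$,
$$\|\Pi_{B_v}(w_t)-u^*\|\le\min\{\rho_t,2R_v\}\le2R_v\phi_t.$$
Averaging gives $\|\bar w_v-u^*\|\le R_v/32$. Rounding moves an $s$-sparse vector by at most $\zeta\le R_v/16$. So (2) gives $\|c'_v-u^*\|\le R_v/8$, and hence $\|c_v'-c_v\|\le3R_v/8$. Thus the refining child is created whenever $k_v<L$, and it satisfies (10).

**Step 4: a lower bound on the total weight.** Take $U$ from Lemma 1(ii), independently of the run. By (10), every value of $U$ lies in every selected ball. Moreover, $\mathbb E_U\|w_t-U\|^2\le\rho_t^2+\zeta^2$. Let $W$ be the final weight function of the last selected node. It has been halved $M-1$ times, so
$$\log Z_{\rm end}\ge\mathbb E_U\log W(U)\ge-M+\sum_{t=1}^T\Big(\lambda_t\langle g_t,w_t-u^*\rangle-2\lambda_t^2(\rho_t^2+\zeta^2)\Big).$$
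Apply (7) with $z_t=\lambda_t(w_t-u^*)$ and $\delta'=\delta/2$, and use Assumption 1(b). Together with (9), this shows that with probability at least $1-\delta$,
$$\sum_{t=1}^T\Gamma_t\le K,\qquad\text{where }\ \Gamma_t=\lambda_t\mu(\rho_t-\zeta)-3\lambda_t^2\rho_t^2-2\lambda_t^2\zeta^2. \tag{11}$$

By (8), we have $3\lambda_t\rho_t\le\mu/2$ and
$$\frac{\mu}{10(\rho_t+4R_t)}\le\lambda_t\le\frac{\mu}{20R_t}.$$
In particular, $2\lambda_t\zeta\le\mu$. Using $\rho_t/(\rho_t+4R_t)\ge\phi_t/5$ and $\zeta/R_t\le2\cdot10^{-5}$, we obtain
$$\Gamma_t\ge\lambda_t\mu\Big(\frac{\rho_t}2-2\zeta\Big)\ge\frac{\mu^2}{100}\big(\phi_t-2\cdot10^{-4}\big).$$
Since $T\ge2\cdot10^5K/\mu^2$, inequality (11) implies
$$\sum_{t=1}^T\phi_t\le\frac{100K}{\mu^2}+2\cdot10^{-4}\,T\le\frac T{1000}. \tag{12}$$

**Step 5: counting the inaccurate queries.** A round with $\rho_t>r$ is of one of three kinds.

- It lies in a block that is not calm. By (12), there are at most $0.064M$ such blocks.
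- It lies in a calm block at a level below $L$. There is at most one such block for each level, so there are at most $L=M/3$ of them.
- It occurs at level $L$. Then $\phi_t=1$, and by (12) there are at most $T/1000$ such rounds.

The total is at most $(0.064+1/3+0.001)T<T/2$. So more than half of the queries are within $r$ of $u^*$, and $\|\hat u-u^*\|\le3r$. ∎

## Appendix C. Proofs for the Learning Problem: Upper Bounds

*Proof of Lemma 3.* (i) In a plane containing $w$ and $w'$, the disagreement region consists of two sectors of angle $\theta=\theta(w,w')$. Its probability is at least $A^{-1}\cdot\theta A^{-2}$, and at most $2\theta\int_0^\infty Ae^{-x/A}x\,dx=2A^3\theta$.

(ii) The rectangle $[-b,b]\times[-1/(2A),1/(2A)]$ lies in the disc of radius $1/A$. So the band has probability at least $2b/A^2$. It follows that, for every unit vector $a'\perp a$,
$$\text{the density of $F=\langle a',X\rangle$ under $\mathbb P_a$ is at most }A^3e^{-|x|/A}. \tag{13}$$
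For $\|v\|\le1$ and a suitable $a'$, we have $|\langle v,X\rangle|\le b+|F|$ on the band. Hence
$$\mathbb E_a\exp\big(|\langle v,X\rangle|/(2A)\big)\le e^{b/(2A)}\cdot4A^4\le8A^4.$$
Jensen's inequality and the definition of $C_0$ give the claim.

(iii) Let $\theta=\theta(a,w^*)$ and $S=\langle w^*,X\rangle$. For a suitable $a'$, we have $|S-F\sin\theta|\le b$ on the band. By (13), $\mathbb P_a(|F|\le1/(4A^3))\le1/2$ and $\mathbb E_aF^2\le4A^6$. Thus
$$\mathbb E_a|S|\ge\frac{\sin\theta}{8A^3}-b,\qquad(\mathbb E_aS^2)^{1/2}\le2A^3\sin\theta+b.$$
Since $(\beta-\psi)_+\le2$, part (ii) gives $\mathbb E_a(\beta-\psi)_+^2\le A^2\nu/b\le(\beta/(32A^6))^2$. By the Cauchy–Schwarz inequality,
$$\mathbb E_a[YS]=\mathbb E_a[\psi|S|]\ge\beta\,\mathbb E_a|S|-\frac{\beta}{32A^6}(\mathbb E_aS^2)^{1/2}\ge\frac{\beta\sin\theta}{16A^3}-2b.\qquad∎$$

*Proof of Lemma 8.* By Lemma 3(ii), both $Y_tX_t/C_0$ and $g_t=Y_tPX_t/C_0$ satisfy Assumption 1(a). Note that $\kappa\le1/2$ and $n\kappa^2=K_0$.

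Let $Z_t$ be the total weight before round $t$. On the band, $|\langle g_t,m_t\rangle|\le2b/C_0$. The first inequality in (6), with $z=\kappa u/2$, gives
$$\mathbb E_tZ_{t+1}\le Z_t\big(1+\kappa b/C_0+\kappa^2\big).$$
By Lemma 1(i) and Markov's inequality, with probability at least $1-\delta/8$,
$$\log Z_{n+1}\le K_0+n\kappa b/C_0+n\kappa^2.$$
The random rounding of $w^*$ in Lemma 1(ii) takes its values in $B(0,2)$. Averaging the logarithm of its weight gives $\log Z_{n+1}\ge\frac\kappa2\sum_t\langle g_t,w^*\rangle$. Therefore
$$\frac1n\sum_tY_t\langle Pw^*,X_t\rangle\le4C_0\kappa+2b.$$

Next, apply (7) to $Y_tX_t/C_0$ with $z_t=\kappa w^*$, and use Lemma 3(iii). With probability at least $1-\delta/8$,
$$\frac1n\sum_tY_t\langle w^*,X_t\rangle\ge\frac{c_0\beta}n\sum_t\sin\theta(a_t,w^*)-2b-2C_0\kappa.$$
Subtracting the previous display from this one proves (5), because $4b+6C_0\kappa\le c_0\beta/50$. ∎

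## Appendix D. Proofs for the Learning Problem: Lower Bounds

**Lemma 10.** *Let the labels be as in Theorem 5. If a learner identifies the target among $N$ candidates with probability at least $3/4$ using at most $n$ labels, then $n\beta^2\ge\frac16\log N$.*

*Proof.* Draw the target uniformly from the candidates, and let $\mathsf h$ denote binary entropy. The unlabeled data and the learner's randomness are independent of the target. Given the past and the queried point, a label has mutual information at most $\log2-\mathsf h(\eta)\le\beta^2$ with the target. For $N\ge2$, the chain rule and Fano's inequality give
$$n\beta^2\ge\log N-\mathsf h(1/4)-\tfrac14\log(N-1).$$
Since $\mathsf h(1/4)<0.563$, the right side is at least $\frac16\log N$. ∎

**Lemma 11.** *For $2\le s\le d$, there is a set $\mathcal V$ of $(s-1)$-sparse unit vectors orthogonal to $e_1$, with pairwise distances at least $1/2$, such that $\log|\mathcal V|\ge\frac s{24}\log(ed/s)$.*

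*Proof.* Let $k=s-1$. Among the coordinates $2,\dots,d$, choose $k$ disjoint groups of size $\lfloor(d-1)/k\rfloor$. Consider the vectors with exactly one entry $\pm k^{-1/2}$ in each group and zeros elsewhere. They correspond to words of length $k$ over an alphabet of size $Q=2\lfloor(d-1)/k\rfloor\ge\max\{2,d/s\}$.

A Hamming ball of radius $k/8$ contains at most $e^{k\mathsf h(1/8)}Q^{k/8}$ words, and $\mathsf h(1/8)<0.38$. Greedy selection therefore gives at least $Q^{k/4}$ words with pairwise Hamming distances above $k/8$. The corresponding vectors are at distance at least $1/2$. Finally, $k\ge s/2$ and $3\log Q\ge\log(ed/s)$. ∎

*Proof of Theorem 5.* By Lemma 3(i), unit vectors at distance at least $3A^3\epsilon$ define classifiers that disagree with probability at least $3\epsilon$. A learner that achieves (1) thus identifies the target within any set with this separation.

The set $\mathcal V$ has this separation, so Lemma 10 gives $n\beta^2\ge s\log(ed/s)/144$.

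Next, let $\alpha=3A^3\epsilon\le\sqrt\epsilon$. By a volume comparison, the unit ball of $\mathbb R^{s-1}$ contains an $\alpha$-separated set of size at least $\alpha^{-(s-1)}\ge\epsilon^{-s/4}$. Map each of its points $v$ to $(\sqrt{1-\|v\|^2},v,0,\dots,0)$. Lemma 10 gives $n\beta^2\ge s\log(1/\epsilon)/24$.

Finally, let $\eta>0$ and consider the targets $\pm e_1$. The Kullback–Leibler divergence between the two laws of the transcript is at most $n\beta\log((1-\eta)/\eta)\le n\beta^2/\eta$. The two error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}$ [23, Chapter 2]. Hence $2\delta\ge\frac12e^{-n\beta^2/\eta}$. Since $\delta\le1/16$, this gives $n\beta^2\ge\frac12\eta\log(1/\delta)$.

Averaging the three bounds proves the theorem. ∎

*Proof of Theorem 7.* Consider the vectors $\sqrt{1-\rho^2/4}\,e_1+(\rho/2)v$ for $v\in\mathcal V$. They are $s$-sparse unit vectors within $\rho$ of $e_1$. Their pairwise distances are at least $\rho/4$, so an estimate with error at most $\rho/10$ identifies the target among them. Apply Lemmas 10 and 11. ∎

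## Appendix E. Auxiliary Result on Log-concave Densities

**Lemma 12.** *Let $X$ be centered and log-concave, with covariance eigenvalues in $[1/\tau,\tau]$. Then Assumption 2 holds with $A$ depending only on $\tau$.*

*Proof.* Two-dimensional marginals of $X$ are centered and log-concave, with covariance eigenvalues in the same interval. A linear change of variables in the plane therefore reduces the claim to an isotropic log-concave density $p$ on $\mathbb R^2$.

By [17, Theorem 5.14], there is an absolute constant $C_1$ such that $p\le C_1$ everywhere and $p\ge1/C_1$ on the disc of radius $1/9$. Suppose that $p(z)\ge1/(eC_1)$. By log-concavity, the same lower bound holds on the triangle spanned by $z$ and the diameter of the disc orthogonal to $z$. This triangle has area $\|z\|/9$, so $\|z\|\le9eC_1$.

Consequently, $p\le p(0)/e$ on the circle of radius $r_0=18eC_1$. Log-concavity along rays gives $p(z)\le p(0)e^{-\|z\|/r_0}$ outside that circle. Hence $p(z)\le eC_1e^{-\|z\|/r_0}$ for all $z$. ∎
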